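\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\sc Symplectic excision in codimension at least two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the closed subsets of codimension at least two that can be excised from a symplectic manifold, within each of their neighbourhoods, by a Hamiltonian that vanishes along them. They are the smoothly excisable sets that contain no entire characteristic leaf. Up to the middle dimension the second condition is automatic, so smooth excision implies symplectic excision. This removes the null vector field from the theorems of Stratmann and of Karshon and Tang. In codimension one the characterization fails.
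\end{abstract}

\section{Introduction}

The following question is raised in \cite{Talk}:
\begin{quotation}
Suppose that a closed subset $Z$ of a symplectic manifold $(M,\omega)$ can be removed from $M$ smoothly. Can it also be removed symplectically?
\end{quotation}
As is noted there, the wall of the symplectic camel \cite{MT} shows that the answer is sometimes negative.

Responding to a question of Weinstein, Tang \cite{Tang} removed rays that have wide neighbourhoods. Stratmann \cite{St} removed properly embedded products $\Sigma\times[0,\infty)$ whose second factor is tangent to the kernel of the pullback of $\omega$.

The most general positive result that we know is the theorem of Karshon and Tang \cite[\S6]{KT}: if $Z$ lies in a submanifold $N$ and is excised from $N$ by the time-$1$ flow of a \emph{null} vector field, that is, one in the kernel of $\omega|_N$, then $Z$ is excised from $M$ by a Hamiltonian flow. Their Hamiltonian vanishes on $Z$ and can be supported in any neighbourhood of $Z$. The null hypothesis is restrictive. It fails, for instance, for a half-plane in $\R^{2n}$ as soon as $\omega$ is non-zero on one of its tangent planes. For a recent discussion of excision, and for rigidity results on complements of symplectic hypersurfaces, see Groman \cite{Groman}.

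In this paper we assume nothing about the direction of the smooth excision, and we allow flows to depend on time. Say that $Z$ has \emph{codimension at least two} in $M^{2n}$ if it lies in a submanifold of codimension two or if its $(2n-2)$-dimensional Hausdorff measure is zero. A \emph{leaf} of $Z$ is an orbit of the group of Hamiltonian flows of functions that vanish on $Z$. Our main result, Theorem~\ref{thm:main}, is the following.
\begin{quote}\itshape
A closed set $Z$ of codimension at least two can be excised, within each of its neighbourhoods, by a Hamiltonian that vanishes along it if and only if it can be smoothly excised within each of its neighbourhoods and it contains no entire leaf.
\end{quote}
If the Hamiltonian need not vanish along $Z$, the condition on leaves can be weakened to the absence of closed coisotropic subsets; see Theorem~\ref{thm:ham}. We do not claim that this weaker condition is necessary.

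The condition on leaves is automatic if $Z$ lies in a submanifold that has dimension at most $n$ or is nowhere coisotropic. Thus \emph{every} properly embedded $\Sigma\times[0,\infty)$ of dimension at most $n$ can be symplectically excised, and so can a generic one of dimension at most $2n-2$. The bound $n$ is optimal; see Example~\ref{ex:torus}. The codimension in the main result is optimal too: for each $n\ge2$ we construct a hypersurface $\Sigma\times[0,\infty)$ that contains no entire leaf and has a neighbourhood within which no Hamiltonian flow excises it; see Theorem~\ref{thm:codim1}. The flows of \cite{KT} are time-independent, but in our generality this cannot be achieved; see Example~\ref{ex:time}.

Our method is to replace a smooth isotopy of $Z$ by a Hamiltonian one. We factor the isotopy into shears and concentrate the failure of each shear to be symplectic in a family of thin tubes. A subset of a symplectic submanifold of codimension two that contains none of its components can be moved off these tubes. This step is close in spirit to Gromov's h-principle for isosymplectic embeddings \cite[\S3.4.2]{PDR} and to holonomic approximation \cite{EM}, although we use neither. (For related squeezing results for small sets, see \cite{GZ}.) We then show that a minimal subset of $Z$ on which the replacement fails must contain a coisotropic set. The role of coisotropic sets, and the fragmentation argument in Lemma~\ref{lem:leaves}, are modelled on Usher's theory of the rigid locus \cite{U1,U2}; compare also Guillermou and Viterbo \cite[\S8]{GV}.

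Section~\ref{sec:prelim} contains the definitions and reduces excision to a problem with compact supports. Section~\ref{sec:shears} treats shears. In Section~\ref{sec:symp} we move subsets of symplectic submanifolds, and in Section~\ref{sec:tips} we move sets without coisotropic subsets; see Theorem~\ref{thm:flexible}. We prove the excision theorems in Section~\ref{sec:main} and construct the counterexample of codimension one in Section~\ref{sec:codim1}. Section~\ref{sec:examples} contains examples.

Throughout, $(M,\omega)$ has dimension $2n\ge4$ and carries an auxiliary Riemannian metric. Submanifolds are smooth and embedded, need not be closed, and have no boundary unless we say otherwise. We define $X_F$ by $\omega(X_F,\cdot)=dF$.

\section{Preliminaries}\label{sec:prelim}

For an open set $U$, let $\Diff(U)$ be the group of time-$1$ maps of time-dependent vector fields with compact support in $U$. Let $\Ham(U)$ be the subgroup given by Hamiltonians with compact support in $U$. Let $\Ham_Z(U)$ be the subgroup given by those Hamiltonians that, in addition, vanish on $Z$ at all times.

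\subsection*{Excision}

Let $X_t$, $t\in[0,1]$, be a smooth time-dependent vector field on a manifold $M$. Let $\Phi_t\colon M_t\to M$ be its flow, where $M_t$ is the set of points whose trajectories exist on $[0,t]$. The vector field \emph{excises} a closed set $Z$ if every $\Phi_t$ is onto and $M_1=M\setminus Z$. Then $\Phi_1\colon M\setminus Z\to M$ is a diffeomorphism. If $X_t=X_{F_t}$, then $\Phi_1$ is a symplectomorphism, and we say that $F$ \emph{vanishes along} $Z$ if $F_t\circ\Phi_t=0$ on $Z\cap M_t$ for all $t$.

We call $Z$ \emph{smoothly excisable} if, for every neighbourhood $U$ of $Z$, it is excised by a vector field supported in $U$. We call it \emph{Hamiltonian excisable} if this can always be done with a Hamiltonian supported in $U$, and \emph{strictly excisable} if the Hamiltonian can moreover be chosen to vanish along $Z$. By \cite[\S\S2, 4]{KT}, a set that is excised by one time-independent vector field is smoothly excisable, and the sets in the theorem of Karshon and Tang are strictly excisable.

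The following criterion isolates the limiting procedure of \cite{St}.

\begin{lemma}\label{lem:criterion}
A closed set $Z$ is smoothly excisable if and only if, for every open neighbourhood $U$ of $Z$ and every compact $L\subset M$, there is a $g\in\Diff(U)$ with $g(Z)\cap L=\emptyset$. The same holds for Hamiltonian excisability, with $\Ham(U)$. If $g$ can always be found in $\Ham_Z(U)$, then $Z$ is strictly excisable.
\end{lemma}

\begin{proof}
Given an excision supported in $U$, the trajectories that end in $L$ at time $1$ fill a compact set. Multiply the vector field, or the Hamiltonian, by a compactly supported function that equals $1$ near this set. The new time-$1$ map satisfies $g^{-1}(L)=\Phi_1^{-1}(L)\subset M\setminus Z$.

Conversely, take $U$ with closure in the prescribed neighbourhood. Exhaust $M$ by compact sets $\emptyset=L_0\subset L_1\subset\cdots$ and $M\setminus Z$ by compact sets $K_1\subset K_2\subset\cdots$. By conjugation, the hypothesis passes from $Z$ to its images under diffeomorphisms, respectively symplectomorphisms. So, starting with $G_0=\mathrm{id}$, we can choose $g_j$, supported in $U\setminus(L_{j-1}\cup G_{j-1}(K_j))$, such that $G_j:=g_jG_{j-1}$ moves $Z$ off $L_j$. Run the isotopy to $g_j$ during $[1-2^{1-j},1-2^{-j}]$, keeping it stationary near the endpoints. The resulting vector field, or Hamiltonian, vanishes on $L_j$ for $t\ge1-2^{-j}$, so it extends smoothly to $t=1$. Trajectories from $Z$ leave every compact set as $t\to1$, and all other trajectories are eventually constant. Each $p\in L_j$ equals $\Phi_1(G_j^{-1}(p))$. Hence $Z$ is excised.

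For the last claim, let $Z'=G_{j-1}(Z)$ and take $g_j$ in the corresponding group $\Ham_{Z'}$. Then $g_j^{-1}=\psi_1$ for the flow $\psi_t$ of a Hamiltonian $H_t$ that vanishes on $Z'$. Use the isotopy $\psi_t^{-1}$, whose Hamiltonian $-H_t\circ\psi_t$ vanishes on $\psi_t^{-1}(Z')$.
\end{proof}

\begin{lemma}\label{lem:submanifold}
Let $Z$ be closed in $M$ and contained in a submanifold $N$. If $Z$ is smoothly excisable from $N$, then it is smoothly excisable from $M$. If it is smoothly excisable from $M$, then it contains no component of $N$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:criterion}. Given $U$ and $L$, shrink $U$ so that $\overline U\cap N$ is closed in $M$. An element of $\Diff(U\cap N)$ moves $Z$ off the compact set $L\cap\overline U\cap N$, and it extends to an element of $\Diff(U)$.

Suppose that $Z$ contains a component $N_0$ of $N$. Then $N_0$ and $Z\setminus N_0$ are closed in $M$. Choose disjoint neighbourhoods $U_0$ and $U_1$ of them, where $\pi\colon U_0\to N_0$ is tubular with precompact fibres. For $g\in\Diff(U_0\cup U_1)$, the map $\pi\circ g|_{N_0}$ is properly homotopic to the identity, so it is onto. Thus $Z$ cannot be moved off the closure of a fibre.
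\end{proof}

\subsection*{Leaves and coisotropic sets}

A \emph{conormal} to a closed set $\Lambda$ at $p\in\Lambda$ is a covector $dG(p)$, where $G$ is smooth and $G|_\Lambda$ has a local minimum at $p$. We will use Bony's theorem \cite[Th\'eor\`eme~2.1]{Bony}: \emph{a closed subset of a manifold is invariant under the flow of a smooth vector field $X$ if and only if all its conormals annihilate $X$.}

We call a closed set $\Lambda\subset M$ \emph{coisotropic} if it is invariant under the Hamiltonian flow of every smooth function that vanishes on it. By Bony's theorem this is a local property. For submanifolds it has the usual meaning.

The \emph{leaves} of a closed set $Z$ are the $\Ham_Z(M)$-orbits of its points. A leaf is \emph{trapped} if it is contained in $Z$. The union of the trapped leaves is the closed set $\bigcap_{\psi\in\Ham_Z(M)}\psi(Z)$.

\begin{lemma}\label{lem:leaves}
Let $Z$ be a closed subset of $M$.
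\begin{itemize}
\item[(a)] If $Z$ is excised by a Hamiltonian that vanishes along it, then it has no trapped leaf.
\item[(b)] If $Z$ has no trapped leaf, then it has no non-empty coisotropic subset, and $\Ham_Z(U)=\Ham(U)$ for every open neighbourhood $U$ of $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $p\in Z$. The path $\Phi_t^{-1}(p)$ starts at $p$ and ends outside $Z$. It is a trajectory of the Hamiltonian $-F_t\circ\Phi_t$, which is defined on an open subset of $M\times[0,1]$ and vanishes on $Z$ where it is defined. Cut this Hamiltonian off outside a neighbourhood of the graph of the path.

(b) A time-dependent flow is a limit of compositions of the flows obtained by freezing the time. So a coisotropic subset of $Z$ is invariant under $\Ham_Z(M)$, and hence is empty.

Each $p\in Z$ is carried out of $Z$ by a Hamiltonian that vanishes on $Z$. Because $Z$ is closed, we can stop the trajectory outside $Z$ before it leaves $U$. Cutting off, we get $\psi\in\Ham_Z(U)$ with $\psi(p)\notin Z$. So the sets $\psi^{-1}(U\setminus Z)$, for $\psi\in\Ham_Z(U)$, cover $U$. We have
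\[
\Ham(\psi^{-1}(U\setminus Z))=\psi^{-1}\Ham(U\setminus Z)\,\psi\subset\Ham_Z(U).
\]
By the fragmentation lemma \cite{Ban}, $\Ham(U)$ is generated by the groups $\Ham(U_i)$ for any open cover $(U_i)$ of $U$. The claim follows.
\end{proof}

\subsection*{Flexible sets}

For a closed set $Z$ and an open neighbourhood $V$ of $Z$, consider the set of products
\[
\cR(Z,V):=\Ham(M)\cdot\Diff(M\setminus Z)\cdot\Diff(V).
\]
We say that $g\in\Diff(M)$ is \emph{realizable on $Z$} if $g\in\cR(Z,V)$ for every $V$. We say that $Z$ is \emph{flexible} in $M$ if every $g\in\Diff(M)$ is realizable on $Z$.

\begin{lemma}\label{lem:formal}
Let $Z$ and $Z'$ be closed subsets of $M$ that lie in an open set $V$.
\begin{itemize}
\item[(a)] If $g\in\cR(Z,V)$, then $\phi(Z)\subset g(V)$ for some $\phi\in\Ham(M)$.
\item[(b)] $\cR(\psi(Z),V)=\cR(Z,V)$ for $\psi\in\Ham(V)$. If $Z$ can be moved off each compact subset of $M\setminus Z'$ by an element of $\Ham(V)$, then $\cR(Z',V)\subset\cR(Z,V)$.
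\item[(c)] If $Z'\subset Z$ and $Z\setminus Z'$ is flexible in $M\setminus Z'$, then $\cR(Z',V)\subset\cR(Z,V)$.
\item[(d)] Let $g_1$ be realizable on $Z$. Suppose either that $g_2$ is realizable on $\phi(Z)$ for all $\phi\in\Ham(M)$, or that $g_2$ is realizable on $g_1(Z)$. Then $g_2g_1$ is realizable on $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
We write elements of $\cR(\cdot,\cdot)$ as $\phi kh$, in the order of the definition.

(a) We have $\phi(Z)=\phi k(Z)=gh^{-1}(Z)\subset g(V)$.

(b) The first claim holds because $\Diff(M\setminus\psi(Z))=\psi\Diff(M\setminus Z)\psi^{-1}$. For the second, choose $\psi$ to move $Z$ off the support of the isotopy to $k$.

(c) Factor $k\in\Diff(M\setminus Z')$ in $\Ham(M\setminus Z')\cdot\Diff(M\setminus Z)\cdot\Diff(V\setminus Z')$.

(d) In the first case, write $g_1=\phi_1k_1h_1\in\cR(Z,V)$ and $g_2=\phi_2k_2h_2\in\cR(\phi_1(Z),\phi_1k_1(V))$. Then
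\[
g_2g_1=(\phi_2\phi_1)\,(\phi_1^{-1}k_2\phi_1k_1)\,\big((\phi_1k_1)^{-1}h_2(\phi_1k_1)h_1\big)\in\cR(Z,V).
\]
In the second case, $g_2\in\cR(g_1(Z),g_1(V))$ gives $g_2g_1=\phi_2g_1kh$ with $k\in\Diff(M\setminus Z)$ and $h\in\Diff(V)$. Write $g_1=\phi_1k_1h_1\in\cR(Z,V\setminus\supp k)$. Then $h_1$ commutes with $k$, and $g_2g_1=(\phi_2\phi_1)(k_1k)(h_1h)$.
\end{proof}

\section{Shears}\label{sec:shears}

A \emph{box} is a Darboux chart whose image is a product of bounded open intervals. We write its coordinates as $(x,y,z)\in\R\times\R\times\R^{2n-2}$, with $\omega=dx\wedge dy+\omega'$, where $\omega'$ is the standard form in $z$. Let $r:=4^{n-1}$. A \emph{shear} is a map
\[
g_a(x,y,z)=(x,\,y+a(x,y,z),\,z),\qquad |\partial_ya|\le\frac1{4r},
\]
where $a$ is smooth and has compact support in a box. The isotopy $g_{ta}$ shows that $g_a\in\Diff(M)$.

\begin{lemma}\label{lem:shears}
Given a cover of a symplectic manifold by boxes, every element of $\Diff$ is a product of maps $g_a$ in these boxes, after relabelling their coordinates, with each $a$ as $C^1$-small as we wish.
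\end{lemma}

\begin{proof}
By subdividing the isotopy and using fragmentation for diffeomorphisms \cite{Ban}, we reduce to a $C^1$-small map $g=(g^1,\dots,g^d)$ with compact support in one box, with coordinates $w_1,\dots,w_d$. The maps $G_j=(g^1,\dots,g^j,w_{j+1},\dots,w_d)$ are $C^1$-small, compactly supported diffeomorphisms, and $G_jG_{j-1}^{-1}$ changes only $w_j$. A signed permutation of the coordinates that preserves the symplectic form turns $w_j$ into $y$.
\end{proof}

For $i=1,\dots,r$, let $I_i=(\frac{i-1}r,\frac ir)$. Fix a compact interval $J_i\subset I_i$ and a smooth $1$-periodic function $\kappa_i\colon\R\to[0,2r]$ with mean $1$ and support in $J_i+\Z$. Given a shear $g_a$, a smooth partition of unity $\rho=(\rho_1,\dots,\rho_r)$ on $\R^{2n-2}$, and a positive integer $\nu$, define the compact set
\[
T_\nu:=\bigcup_{i=1}^r\{(x,y,z)\in\supp a\mid \nu x\in J_i+\Z,\ z\in\supp\rho_i\}.
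\]
These are the tubes that we mentioned in the introduction.

\begin{lemma}\label{lem:tubes}
Let $g_a$ be a shear, $Z$ a closed set, and $V_0,V$ open sets with $Z\subset V_0\subset\overline{V_0}\subset V$. Suppose that, for some fixed $\rho$ and for all large $\nu$, there is a $\psi\in\Ham(V_0)$ with $\psi(Z)\cap T_\nu=\emptyset$. Then $g_a\in\cR(Z,V)$.
\end{lemma}

\begin{proof}
For $s\in[0,1]$, let
\[
m(x,z):=\sum_i\rho_i(z)\kappa_i(\nu x),\qquad a_s:=(1-s+sm)\,a,\qquad G_s(x,y,z):=(x,y+a_s,z).
\]
Since $0\le m\le2r$ and $m$ does not depend on $y$, we have $|\partial_ya_s|\le\frac12$. So $G_s$ is a diffeomorphism, $G_0=g_a$, and $G_1$ is isotopic to the identity with support in $T_\nu$. The form
\[
\omega_s:=G_s^*\omega=(1+\partial_ya_s)\,dx\wedge dy+dx\wedge d_za_s+\omega'
\]
involves no $x$-derivative of $m$, so its coefficients are bounded independently of $\nu$ and $s$. Because $\omega_s^n=(1+\partial_ya_s)\,\omega^n$, the same is true of its inverse.

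Let $K_i$ be a periodic primitive of $\kappa_i-1$, and let $\mu:=\nu^{-1}\sum_i\rho_i(z)K_i(\nu x)$. Then $\partial_x\mu=m-1$, so
\[
d(a\mu)=a(m-1)\,dx+\gamma,\qquad\text{where}\quad\gamma:=\mu\,da+a\,d_z\mu=O(1/\nu).
\]
Define $W_s$ by $\omega_s(W_s,\cdot)=-\gamma$, and let $h_s$ be its flow. Then $W_s$ is supported in $\supp a$ and is uniformly $O(1/\nu)$. The velocity field $X_s$ of the path $G_sh_s$ satisfies
\[
G_s^*\big(\omega(X_s,\cdot)\big)=-a(m-1)\,dx-\gamma=-d(a\mu).
\]
So $X_s$ has a compactly supported Hamiltonian, and $g_a=\phi\,G_1h_1$ for some $\phi\in\Ham(M)$.

Fix $\chi\colon M\to[0,1]$, supported in $V$ and equal to $1$ near $\overline{V_0}$. Let $h_s'\in\Diff(V)$ be the flow of $\chi W_s$. For large $\nu$, every trajectory of $\chi W_s$ that meets $V_0$ stays in $\{\chi=1\}$. Hence $k_s:=h_s(h'_s)^{-1}$ is the identity on $V_0\supset\psi(Z)$ for all $s$. Therefore
\[
g_a=\phi\,(G_1k_1)\,h_1'\in\cR(\psi(Z),V)=\cR(Z,V).\qedhere
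\]
\end{proof}

\section{Moving subsets of symplectic submanifolds}\label{sec:symp}

In this section, $S$ is a symplectic submanifold of $M$ of codimension two, and $E\subset S$ is closed in $M$.

\subsection{Moving along the submanifold}

\begin{proposition}\label{prop:along}
Let $f\in\Diff(S)$, and let $O$ be an open neighbourhood of $f(E)$ in $M$. Then there is a $\psi\in\Ham(M)$ with $\psi(E)\subset O$.
\end{proposition}

\begin{proof}
Cover $S$ by boxes of $M$ in which $S=\{u=v=0\}$, where $(u,v)$ is the last pair of conjugate coordinates. Apply Lemma~\ref{lem:shears} to $S$, and multiply each function $a$ by a cutoff in $(u,v)$. This extends $f$ to a product of shears of $M$ that preserve $S$. By parts (a) and (d) of Lemma~\ref{lem:formal}, it is enough to show that each such shear $g_a$ is realizable on every $E\subset S$ that is closed in $M$.

Let $E\subset V_0\subset\overline{V_0}\subset V$, and let $K=\supp a$. Choose $\chi\colon M\to[0,1]$, equal to $1$ near $E\cap K$, with compact support in the intersection of $V_0$ with the box. By compactness, there is a $\delta>0$ with the following property: if $p\in E\cap\supp\chi$ and the segment $p+[0,\delta]\partial_u$ meets $K$, then $\chi=1$ on this segment. Let $\rho_1$ and $\rho_2=1-\rho_1$ be functions of $u$, supported in $\{u<\delta\}$ and $\{u>0\}$ respectively, and let the other $\rho_i$ be zero. Let $\sigma\colon\R\to[0,1]$ be smooth and $1$-periodic, equal to $1$ on $J_1$ and to $0$ on $J_2$.

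Let $\psi\in\Ham(V_0)$ be the time-$1$ map of $\delta\chi\,\sigma(\nu x)\,v$. On $\{v=0\}$, the Hamiltonian vector field is $\delta\chi\,\sigma(\nu x)\,\partial_u$. If $p\in E$ and $\psi(p)\in K$, then $\chi=1$ along the trajectory of $p$, so the $u$-coordinate of $\psi(p)$ is $\delta\sigma(\nu x)$. This is $\delta$ when $\nu x\in J_1+\Z$ and $0$ when $\nu x\in J_2+\Z$. Thus $\psi(E)\cap T_\nu=\emptyset$, and Lemma~\ref{lem:tubes} applies.
\end{proof}

\subsection{Moving in the ambient manifold}

For a shear in general position, the tubes meet $S$ in pieces that can be shrunk to points:

\begin{lemma}\label{lem:cells}
Let $g_a$ be a shear, and let $C$ be a compact subset of $S\cap\supp a$ that contains no critical point of $x|_S$ and no non-degenerate segment parallel to the $y$-axis. Let $\eta>0$. Then there is a $\rho$ such that, for each large $\nu$, there is a finite set $P\subset S$ with the following property. For every neighbourhood of $P$ in $S$, some element of $\Diff(S)$ takes $C\cap T_\nu$ into this neighbourhood and moves each point by less than $\eta$.
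\end{lemma}

\begin{proof}
Cover $C$ by finitely many open coordinate cubes of $S$, of diameter less than $\eta/2$, in which $x$ is one of the coordinates. We take their union $S'$ to have compact closure in the set where $dx|_S\ne0$. Choose $\eps\in(0,\eta/6)$ such that every subset of $S$ that meets $C$ and has diameter less than $3\eps$ lies in one cube.

Call a set \emph{fine} if it is a finite disjoint union of compact sets, its \emph{pieces}, of diameter less than $\eps$. The intersection of $C$ with a line parallel to the $y$-axis is totally disconnected, hence fine, and so is every compact subset of a small neighbourhood of it. By compactness, there is a $\delta>0$ such that every compact subset of $C$ on which $x$ and $z$ vary by at most $2\delta$ is fine.

Take a partition of unity $\lambda_0+\lambda_1=1$ on $\R$, with $\lambda_e$ supported within distance $2/3$ of $e+2\Z$. Taking products and rescaling, we obtain a partition of unity $\rho$ on $\R^{2n-2}$ with $2^{2n-2}=r$ members, each supported in a locally finite union of disjoint closed cubes of diameter less than $\delta$. The sets
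\[
C_{ij}:=C\cap\{z\in\supp\rho_i,\ j\delta\le x\le(j+2)\delta\},\qquad j\in\Z,
\]
are then fine, and only finitely many are non-empty. Fix their pieces, and let $\gamma\in(0,\eps)$ be less than half the distance between any two pieces of the same $C_{ij}$. Fix a compactly supported vector field $Y$ on $S$ with $dx(Y)=1$ near $\overline{S'}$. Let $\nu>1/\delta$ be so large that, for times $|t|\le1/\nu$, the flow of $Y$ moves points by less than $\gamma$ and keeps $S'$ in the set where $dx(Y)=1$.

Consider one pair of intervals $I=(I_i+k)/\nu$ and $J=(J_i+k)/\nu$, with $k\in\Z$. Choose $j$ with $J\subset[j\delta,(j+2)\delta]$, choose $c\in J$, and let $\Sigma=S'\cap\{x=c\}$. The flow of $Y$ identifies $\Sigma\times I$ with an open subset of $S\cap\{x\in I\}$. Intersect the pieces of $C_{ij}$ with $\{x\in J\}$ and project them along $Y$ to the level $c$. By the choice of $\gamma$ and $\eps$, we get disjoint compact sets $Q_1,\dots,Q_l$, and each $Q_\alpha$ lies in an open ball $B_\alpha\subset\Sigma$, a level set of $x$ in one of the cubes. Moreover,
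\[
C\cap T_\nu\cap\{x\in I\}\subset\bigcup_\alpha Q_\alpha\times J.
\]
Choose disjoint open subintervals $I'_1,\dots,I'_l$ of $I$. Because the $Q_\alpha$ are disjoint, a compactly supported isotopy of $\Sigma\times I$ along the second factor takes each $Q_\alpha\times J$ into $B_\alpha\times I'_\alpha$. These sets are disjoint open balls, and a second isotopy, supported in them, takes the images as close to their centres as we wish. Together the two isotopies move points by less than $\gamma+(\eta/2+2\gamma)<\eta$.

The sets $\Sigma\times I$ for different $(i,k)$ are disjoint, and finitely many of them cover $C\cap T_\nu$. Let $P$ be the set of all the centres.
\end{proof}

\begin{proposition}\label{prop:symp}
If $E$ contains no component of $S$, then $E$ is flexible in $M$.
\end{proposition}

\begin{proof}
Let $S_0$ be any open neighbourhood of $E$ in $S$. A component of $S_0$ that lay in $E$ would be closed in $E$, hence in $S$, and so would be a component of $S$. Thus every component of $S_0$ meets $S_0\setminus E$. It follows that we may shrink $S$ around $E$, and that
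\begin{equation}\label{eq:finite}
\text{$E$ can be moved off any finite set by an element of $\Diff(S_0)$.}
\end{equation}

The hypothesis is invariant under $\Ham(M)$. By Lemmas~\ref{lem:shears} and~\ref{lem:formal}(d), it is therefore enough to show that $g_a\in\cR(E,V)$ for every shear $g_a$ and every $V$. Let $K=\supp a$, choose $V_0$ as in Lemma~\ref{lem:tubes}, and shrink $S$ so that $S\subset V_0$. By Lemma~\ref{lem:formal}(b), we may replace $(S,E)$ by its image under an element of $\Ham(V_0)$. By the same lemma and Proposition~\ref{prop:along}, applied in $V_0$, we may also replace $E$ by its image under an element of $\Diff(S)$.

We first achieve general position. The vanishing, at a point of $S$, of the first $n$ derivatives with respect to $y$ of both defining functions of $S$ is a condition of codimension $2n>\dim S$ on jets. So, by Thom's transversality theorem, there is a $C^\infty$-small, compactly supported isotopy $S_t$ of $S$ in $V_0$ such that, in a fixed neighbourhood of $E\cap K$, the submanifold $S_1$ contains no segment parallel to the $y$-axis and $x|_{S_1}$ is Morse. Each $S_t$ is symplectic, so its normal velocity is represented by a section of $(TS_t)^\omega$. This section extends to the Hamiltonian vector field of a function that vanishes on $S_t$ and has compact support in $V_0$. The resulting flow takes $S$ to $S_t$, and it is close to the identity on $S$. After applying it and shrinking $S$, we may assume that $S\cap K$ contains no segment parallel to the $y$-axis and only finitely many critical points of $x|_S$. By \eqref{eq:finite}, we may assume that none of these points is in $E$.

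Because $S$ is locally closed, for small $\eta>0$ the set
\[
C:=\{p\in S\cap K\mid\dist(p,E)\le2\eta\}
\]
is compact and satisfies the hypotheses of Lemma~\ref{lem:cells}. Take $\rho$, a large $\nu$, and $P$ from that lemma. By \eqref{eq:finite}, there is an $f_0\in\Diff(S)$ such that $f_0(E)$ misses $P$ and lies within distance $\eta$ of $E$. Choose $f_1\in\Diff(S)$ that moves points by less than $\eta$ and takes $C\cap T_\nu$ into $S\setminus f_0(E)$. Then $f_1^{-1}f_0(E)$ misses $C\cap T_\nu$ and lies within distance $2\eta$ of $E$, so it misses $T_\nu$. Proposition~\ref{prop:along}, applied in $V_0$, gives $\psi\in\Ham(V_0)$ with $\psi(E)\cap T_\nu=\emptyset$. Now apply Lemma~\ref{lem:tubes}.
\end{proof}

\section{Sets without coisotropic subsets are flexible}\label{sec:tips}

We call a point $p$ of a closed set $\Lambda$ a \emph{tip} if there are Darboux coordinates $(z,u,v)\in\R^{2n-2}\times\R^2$ centred at $p$, with $\omega=\omega'+du\wedge dv$, and a constant $\alpha>0$, such that:
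\begin{itemize}
\item within the chart, $\Lambda\subset\{v=0,\ u\ge\alpha|z|^2\}$;
\item there are arbitrarily small $c>0$ for which the compact set $A_c:=\{z\mid(z,c,0)\in\Lambda\}$ does not separate $\R^{2n-2}$.
\end{itemize}

\begin{lemma}\label{lem:cut-tip}
Let $\Lambda$ be a closed set with a tip, and let $V$ be an open neighbourhood of $\Lambda$. Then $\cR(\Lambda',V)\subset\cR(\Lambda,V)$ for some closed set $\Lambda'\subsetneq\Lambda$.
\end{lemma}

\begin{proof}
Shrink the chart to $\Omega=B\times(-\eps,\eps)^2\subset V$, where $B$ is an open ball. Take $c\in(0,\eps)$ such that $A_c$ does not separate and $Q:=\{\alpha|z|^2\le c\}$ lies in $B$. Let
\[
\Lambda':=\Lambda\setminus(\Omega\cap\{u<c\}),\qquad D:=Q\times\{(c,0)\}.
\]
The set $D\setminus\Lambda'$ is closed in $M\setminus\Lambda'$, and it is a proper subset of the connected symplectic submanifold $(B\setminus A_c)\times\{(c,0)\}$. By Proposition~\ref{prop:symp} and Lemma~\ref{lem:formal}(c), $\cR(\Lambda',V)\subset\cR(\Lambda'\cup D,V)$.

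Let $L$ be a compact set that misses $\Lambda'\cup D$. Choose $c'\in(0,c)$ such that $L$ misses $Q\times[c',c]\times\{0\}$. Let $\chi\ge0$ have compact support in $\Omega\cap\{u<c\}$ and equal $1$ on $Q\times[0,c']\times\{0\}$. On $\{v=0\}$, the Hamiltonian vector field of $\chi v$ is $\chi\partial_u$. Its time-$c$ flow fixes $\Lambda'$ and takes $\Lambda\setminus\Lambda'$ into $Q\times[c',c]\times\{0\}$, so it moves $\Lambda$ off $L$. By Lemma~\ref{lem:formal}(b), $\cR(\Lambda'\cup D,V)\subset\cR(\Lambda,V)$.
\end{proof}

We write $\mathcal H^s$ for $s$-dimensional Hausdorff measure.

\begin{lemma}\label{lem:find-tip}
Let $\xi$ be a conormal to a closed set $\Lambda$ at $p$. Let $F$ vanish on $\Lambda$ near $p$, and suppose that $\xi(X_F)\ne0$. Suppose either that $\mathcal H^{2n-2}(\Lambda)=0$, or that $\Lambda$ lies in a submanifold $N$ of codimension two with $\xi|_{T_pN}\ne0$. Then $p$ is a tip.
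\end{lemma}

\begin{proof}
Write $\xi=dG(p)$, where $G(p)=0$ and $G\ge0$ on $\Lambda$ near $p$, and let $u:=G+\dist(\cdot,p)^2$. Then $dF(X_u)\ne0$ at $p$, so $\{F=0\}$ is locally a hypersurface transverse to $X_u$. Let $v$ be the function that vanishes on it and satisfies $dv(X_u)=-1$. As in the proof of Darboux's theorem, the conjugate pair $(u,v)$ extends to Darboux coordinates $(z,u,v)$ centred at $p$. The first condition for a tip holds in these coordinates.

If $\mathcal H^{2n-2}(\Lambda)=0$, then $\mathcal H^{2n-3}(A_c)=0$ for almost all $c$, by Eilenberg's inequality \cite[2.10.25]{Fed}. Such an $A_c$ does not separate, since the projection of a separating compact set to a hyperplane has interior. In the other case, $u|_N$ is a submersion at $p$, so for small $c$ the set $A_c$ is homeomorphic to a compact subset of $\R^{2n-3}$. Then $\check H^{2n-3}(A_c)=0$, and $A_c$ does not separate $\R^{2n-2}$, by Alexander duality.
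\end{proof}

\begin{lemma}\label{lem:tips-exist}
Let $\Lambda$ be a non-empty closed set with no non-empty coisotropic subset. Suppose either that $\mathcal H^{2n-2}(\Lambda)=0$, or that $\Lambda$ lies in a submanifold $N$ of codimension two and contains no component of $N$. Then $\Lambda$ has a tip.
\end{lemma}

\begin{proof}
The first case follows from Bony's theorem and Lemma~\ref{lem:find-tip}. In the second case, let $B$ be the frontier of $\Lambda$ in $N$. It is a non-empty closed subset of $\Lambda$. We suppose that $\Lambda$ has no tip, and we get a contradiction by showing that $B$ is coisotropic.

First, let $F$ vanish on $\Lambda$. By Lemma~\ref{lem:find-tip},
\begin{equation}\label{eq:no-tip}
\xi(X_F)=0\quad\text{for every conormal $\xi$ to $\Lambda$ that is non-zero on $TN$.}
\end{equation}
The points that carry such conormals lie in $B$. They are dense in $B$, as we see by minimizing over $\Lambda$, in a chart of $N$, the squared distance to a nearby point of $N\setminus\Lambda$. We may add to $\xi$ the differential of any function that vanishes on $N$. So \eqref{eq:no-tip} implies that $X_F$ is tangent to $N$ at these points, and hence at all points of $B$. Let $Y$ be the orthogonal projection of $X_F|_N$ to $TN$. By \eqref{eq:no-tip} and Bony's theorem in $N$, the flow of $Y$ preserves $\Lambda$, and so it preserves $B$. Since $Y=X_F$ on $B$, every conormal to $B$ annihilates $X_F$. By cutting off, this remains true at a point $p$ if $F$ vanishes on $\Lambda$ only near $p$.

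Now let $F$ vanish only on $B$, and let $\xi$ be a conormal to $B$ at $p$. We must show that $\xi(X_F)=0$. If $dF$ vanishes on $T_pN$, then $dF(p)$ is the differential of a function that vanishes on $N$, and the previous paragraph applies. Otherwise, the hypersurface $H=N\cap\{F=0\}$ divides a small ball in $N$ around $p$ into two open halves. They miss $B$, so each lies in $\Lambda$ or is disjoint from it. They cannot both lie in $\Lambda$, since $p\in B$. If neither does, then $F$ vanishes on $\Lambda$ near $p$, and again the previous paragraph applies.

If exactly one half lies in $\Lambda$, then $B=H$ near $p$, so $\xi$ vanishes on $T_pH$. Also, one of $\pm dF(p)$ is a conormal to $\Lambda$. By \eqref{eq:no-tip}, $dF'(X_F)=-dF(X_{F'})=0$ at $p$ for every $F'$ that vanishes on $N$. Hence $X_F(p)\in T_pN\cap\ker dF=T_pH$, and $\xi(X_F)=0$.
\end{proof}

\begin{theorem}\label{thm:flexible}
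Let $Z$ be a closed subset of $M$ with no non-empty coisotropic subset. Suppose either that $\mathcal H^{2n-2}(Z)=0$, or that $Z$ lies in a submanifold of codimension two and contains none of its components. Then $Z$ is flexible.
\end{theorem}

\begin{proof}
Suppose that some $g\in\Diff(M)$ is not in $\cR(Z,V)$. Consider the closed sets $\Lambda\subset Z$ with $g\notin\cR(\Lambda,V)$. The intersection of a chain of such sets is again such a set, because a compact set that misses the intersection misses a member of the chain. By Zorn's lemma, there is a minimal such set $\Lambda$. It is non-empty, since $\cR(\emptyset,V)=\Diff(M)$. By Lemma~\ref{lem:tips-exist} it has a tip, and Lemma~\ref{lem:cut-tip} contradicts its minimality.
\end{proof}

\section{Characterizing excisable sets}\label{sec:main}

\begin{theorem}\label{thm:ham}
Let $Z$ be a closed subset of $M$ of codimension at least two, with no non-empty coisotropic subset. Then $Z$ is Hamiltonian excisable if and only if it is smoothly excisable.
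\end{theorem}

\begin{proof}
Let $Z$ be smoothly excisable, let $U$ be an open neighbourhood of $Z$, and let $L\subset M$ be compact. By Lemma~\ref{lem:submanifold} and Theorem~\ref{thm:flexible}, $Z$ is flexible in $U$. Take $g\in\Diff(U)$ with $g(Z)\cap L=\emptyset$. Lemma~\ref{lem:formal}(a), applied in $U$ with $V=U\setminus g^{-1}(L)$, gives $\phi\in\Ham(U)$ with $\phi(Z)\cap L=\emptyset$. By Lemma~\ref{lem:criterion}, $Z$ is Hamiltonian excisable. The converse is immediate.
\end{proof}

\begin{theorem}[Characterization of strict excision]\label{thm:main}
A closed subset of $M$ of codimension at least two is strictly excisable if and only if it is smoothly excisable and has no trapped leaf.
\end{theorem}

\begin{proof}
The conditions are necessary by Lemma~\ref{lem:leaves}(a). If they hold for $Z$, then $Z$ is Hamiltonian excisable by Lemma~\ref{lem:leaves}(b) and Theorem~\ref{thm:ham}. Since $\Ham(U)=\Ham_Z(U)$ for every open neighbourhood $U$ of $Z$, Lemma~\ref{lem:criterion} shows that $Z$ is strictly excisable.
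\end{proof}

\begin{corollary}\label{cor:middle}
Let $Z$ be a closed subset of $M$ that lies in a submanifold $N$ and is smoothly excisable from $N$ or from $M$. Suppose either that $\dim N\le n$, or that $T_pN$ is not coisotropic for any $p\in Z$. Then $Z$ is strictly excisable.
\end{corollary}

\begin{proof}
In both cases $Z$ has codimension at least two, and by Lemma~\ref{lem:submanifold} it is smoothly excisable from $M$. Let $\Lambda$ be the union of the trapped leaves, and suppose that $p\in\Lambda$. Take compactly supported functions $F_1,\dots,F_k$ that vanish on $N$ and are defining functions for $N$ near $p$. Their flows preserve $\Lambda$, and the $X_{F_i}(p)$ form a basis of $(T_pN)^\omega$. So $T_pN$ is coisotropic, and composing the flows gives a $k$-disc through $p$ in $\Lambda$. This is impossible unless $k=\dim N=n$. In that case $\Lambda$ is open and closed in $N$, contrary to Lemma~\ref{lem:submanifold}. So $\Lambda$ is empty, and Theorem~\ref{thm:main} applies.
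\end{proof}

\section{An obstruction in codimension one}\label{sec:codim1}

By a \emph{symplectic lamination} we mean a non-empty compact set $\Lambda$, with a smooth field $\zeta$ of symplectic subspaces of codimension two near $\Lambda$, such that each point of $\Lambda$ lies on an integral submanifold of $\zeta$ that has codimension two and is contained in $\Lambda$. Let $\T$ be a standard symplectic torus of dimension $2n-4$. For $n=2$, the argument for the next lemma is due to Glutsyuk; see \cite[Remarque~6.5]{Der}.

\begin{lemma}\label{lem:no-lamination}
There is no symplectic lamination in $\R^4\times\T$.
\end{lemma}

\begin{proof}
Suppose that $\Lambda$ is one. It lies in $D\times D\times\T$ for a large open disc $D$, and we embed this set in $X=S^2\times T^2\times\T$, with factors of large area. Choose a compatible almost complex structure $J$ that preserves $\zeta$ near $\Lambda$ and is a product outside a compact subset of $D\times D\times\T$. We use the standard theory \cite{MS} of $J$-spheres in the class $[S^2\times\mathrm{pt}]$. This class generates $\pi_2(X)$, so the spheres are simple and their moduli space is compact.

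The projection of such a sphere to $T^2$ has degree zero and is holomorphic over $T^2\setminus\overline D$. So a sphere that passes over this set is of the form $S^2\times\mathrm{pt}$, and it is regular. Take a slightly larger disc $D'\subset T^2$, and perturb $J$ generically in $(S^2\setminus\overline D)\times D'\times\T$. Spheres that meet this open set become regular, and spheres that miss it are of the form above. The moduli space is now a closed manifold of dimension $2n-2$. Exactly one sphere passes through each point over $T^2\setminus\overline{D'}$. For the component $\mathcal M$ that contains these spheres, the evaluation map with one marked point therefore has odd degree, and so it is onto.

The spheres in $\mathcal M$ that meet $\Lambda$ thus form a non-empty, closed, proper subset of $\mathcal M$. Let $w\colon S^2\to X$ be one of them. It does not lie in $\Lambda$, so $w^{-1}(\Lambda)$ has a frontier point $q$. The integral submanifold in $\Lambda$ through $w(q)$ is a $J$-complex hypersurface that does not contain the germ of $w$ at $q$. Such an intersection is isolated and has positive index \cite[Proposition~7.1]{CM}, so all nearby spheres meet $\Lambda$. The subset is therefore open, contradicting the connectedness of $\mathcal M$.
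\end{proof}

\begin{lemma}\label{lem:ball}
There are a smooth closed ball $B\subset S^3$ and a closed $2$-form $\sigma$ on $S^3$, without zeros on $B$, with the following properties.
\begin{itemize}
\item Every characteristic of $\sigma$ in $B$ leaves $B$ in both directions.
\item The interior of $B$ contains a non-empty compact union $\Lambda$ of leaves of a smooth foliation by surfaces, defined near $\Lambda$, and $\sigma$ is an area form on these leaves.
\end{itemize}
\end{lemma}

\begin{proof}
Write $S^3=(S^1\times Q)\cup(D^2\times\partial Q)$, where $Q=[-2,2]^2$, with coordinates $(\theta,s,h)$ on the first solid torus. The annuli
\[
A_0=S^1\times[-2,-1]\times\{0\},\qquad A_\pm=S^1\times[1,2]\times\{\pm\tfrac23\},
\]
co-oriented by $\partial_h$, are capped off by discs $D^2\times\{q_0\}$ and $D^2\times\{q_\pm\}$. Both co-orientations point into the upper arc of $\partial Q$ from $q_0$ to $q_+$, and both point out of the lower arc from $q_0$ to $q_-$. Joining the discs by tubes along these arcs gives a connected co-oriented surface $P$ with three boundary circles. Thicken it to $P\times[-1,1]$, so that the second coordinate $t$ satisfies $h=t$ over $A_0$ and $h=(t\pm2)/3$ over $A_\pm$. Let $C\subset[-1,1]$ be the middle-thirds Cantor set, and let
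\[
W:=(P\times[-1,1])\cup(S^1\times[-1,1]^2),\qquad\Lambda:=(P\times C)\cup(S^1\times[-1,1]\times C).
\]
The level sets of $t$ and $h$ fit together to a foliation near $W$. Because $C=\frac{C-2}3\cup\frac{C+2}3$, the set $\Lambda$ is a union of leaves. Choose an area form on $P$ that equals $d\theta\wedge ds$ on the three annuli. Its pullback, together with $d\theta\wedge ds$, defines a closed form $\sigma$ near $W$ that is an area form on the leaves. Its characteristics run in the direction of $t$ or $h$, so they all leave $W$.

The set $W$ is homotopy equivalent to $P$ with its three boundary circles identified by $\theta$. The boundary of the fundamental chain of $P$ becomes $\pm(1-2)[S^1]\ne0$. So $H^2(W;\R)=0$, and $O:=S^3\setminus W$ is connected by Alexander duality. Also, $\sigma$ has a primitive near $W$. Extending this primitive generically, we extend $\sigma$ to a closed form on $S^3$ with finitely many zeros. Let $Y$ be the vector field whose contraction with a volume form is $\sigma$. Every orbit of $Y$ meets $O$.

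Triangulate $O$ in general position, so that the triangles miss the zeros of $Y$ and have finite order of contact with its orbits. Then every orbit meets an open tetrahedron. By compactness of $S^3$, finitely many tetrahedra suffice. Choose a finite tree in the dual graph that contains them. The open tetrahedra and open triangles dual to this tree form an open $3$-ball in $O$ that meets every orbit. By compactness again, it contains a smooth closed ball whose interior $\Delta$ meets every orbit. Then $B:=S^3\setminus\Delta$ is a ball whose interior contains $W$. It contains no half-orbit, since the limit set of a half-orbit contains an orbit.
\end{proof}

\begin{theorem}\label{thm:codim1}
For each $n\ge2$, there are a symplectic $2n$-manifold and a properly embedded hypersurface $Z\cong(S^2\times\T)\times[0,\infty)$ in it that is smoothly excisable and has no trapped leaf, but is not Hamiltonian excisable.
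\end{theorem}

\begin{proof}
Take $B$, $\sigma$, $\Lambda$ from Lemma~\ref{lem:ball}. Let $N=\{\sigma\ne0\}\subset S^3$, and let $\tau$ be a $1$-form on $N$ with $\tau\wedge\sigma\ne0$ everywhere. The form $\sigma+d(v\tau)$ is symplectic on a neighbourhood $M_0$ of $N=\{v=0\}$ in $N\times\R$. Choose $p$ in the interior of $B$ and outside $\Lambda$, and let
\[
M:=(M_0\setminus\{p\})\times\T,\qquad Z:=(B\setminus\{p\})\times\T.
\]
Pushing radially towards $p$ and applying Lemma~\ref{lem:criterion}, we see that $Z$ is smoothly excisable. The function $v$ vanishes on $Z$, and its flow follows the characteristics of $\sigma$. From any point of $B\setminus\{p\}$, the characteristic leaves $B$ without meeting $p$ in at least one direction. So no leaf is trapped.

Let $U_0$ be a precompact neighbourhood of $B$ in $M_0$, and let $\Omega$ be a Darboux ball around $p$. If $Z$ were Hamiltonian excisable, then Lemma~\ref{lem:criterion}, with $U=(U_0\setminus\{p\})\times\T$ and $L=(\overline{U_0}\setminus\Omega)\times\T$, would give a symplectomorphism that takes the symplectic lamination $\Lambda\times\T$ into $\Omega\times\T$. This contradicts Lemma~\ref{lem:no-lamination}.
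\end{proof}

\section{Examples}\label{sec:examples}

Let $\Sigma$ be a manifold, let $\iota\colon\Sigma\times\R\to M$ be an embedding with image $N$, and let $\lambda\colon\Sigma\to(-\infty,\infty]$ be lower semi-continuous. Suppose that
\[
Z:=\iota(\{(q,t)\mid t\ge\lambda(q)\})
\]
is closed in $M$. Then $Z$ is smoothly excisable from $N$; this is \cite[\S7]{KT}. Every properly embedded $\Sigma\times[0,\infty)$ is of this form, after we attach a collar.

\begin{example}[Epigraphs in any position]\label{ex:epigraph}
If $\dim N\le n$, or if $N$ is symplectic and has positive codimension, then $Z$ is strictly excisable, by Corollary~\ref{cor:middle}.
\end{example}

\begin{example}[Generic embeddings]
Let $\dim\Sigma+1\le2n-2$. For a residual set of embeddings $\iota$ in the Whitney $C^\infty$ topology, every $Z$ as above is strictly excisable.
\end{example}

\begin{proof}
We use the idea behind Usher's genericity theorem \cite{U1}. In a Darboux chart, write $N$ as a graph $w_i=f_i(q)$, $i=1,\dots,k$, over some of the coordinates, and let $F_i=w_i-f_i(q)$. Here $k\ge2$. At a point of a trapped leaf, $X_{F_1}$ is tangent to $N$, so its $q$-component $e$ is non-zero, and $(X_{F_1})^jF_2=0$ for all $j\ge1$. Now $(X_{F_1})^jF_2$ equals $-D^jf_2(e,\dots,e)$ plus terms that involve only $f_1$ and lower derivatives of $f_2$. So, where $e\ne0$, the equations for $j=1,\dots,2n$ define a submanifold of codimension $2n>\dim N$ in the space of jets. Countably many charts suffice, and by Thom's theorem a generic $\iota$ avoids all these submanifolds. Apply Theorem~\ref{thm:main}.
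\end{proof}

The next example extends the ``ray with two horns'' of \cite{KT} to higher-dimensional complexes.

\begin{example}[Discs and collapses]
Let $D\subset M$ be a smoothly embedded closed disc that has dimension at most $n$, or is symplectic and has positive codimension. Then $M\setminus D$ is symplectomorphic to the complement of a point. Also, let $K\subset M$ be a finite simplicial complex of dimension at most $n$ with smoothly embedded simplices. If $K$ collapses to a subcomplex $K'$, then $M\setminus K$ is symplectomorphic to $M\setminus K'$.
\end{example}

\begin{proof}
If $p$ is the centre of $D$, then $D\setminus\{p\}\cong\partial D\times[0,\infty)$ is properly embedded in $M\setminus\{p\}$. An elementary collapse removes an open $k$-simplex and an open free face. Their union is a copy of $\R^{k-1}\times[0,\infty)$, properly embedded in the complement of the remaining complex. In both cases, apply Example~\ref{ex:epigraph}.
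\end{proof}

\begin{example}[Above the middle dimension]\label{ex:torus}
Let $M=T^*T^n=T^n\times\R^n$, let $1\le k\le n-1$, and let
\[
Z:=T^n\times\R^{k-1}\times[0,\infty)\times\{0\}^{n-k}.
\]
Then $Z$ has dimension $n+k$ and is smoothly excisable, but $M\setminus Z$ is not symplectomorphic to $M$.
\end{example}

\begin{proof}
Let $\psi\colon M\to M\setminus Z$ be a symplectomorphism, and let $\beta$ be the tautological $1$-form. Then $\psi^*\beta-\beta$ is closed; let $b\in H^1(T^n;\R)=\R^n$ be its class. The torus $\psi(T^n\times\{-b\})$ is exact and misses the zero section. But every closed exact Lagrangian in $T^*T^n$ meets the zero section, by Gromov's theorem \cite{Gr85}.
\end{proof}

\begin{example}[Time dependence is needed]\label{ex:time}
The half-plane
\[
Z:=\{(s,\ s^2t+t^3/3,\ t,\ 0,\dots,0)\mid s\in\R,\ t\ge-1\}\subset\R^{2n},
\]
in the coordinates $(x_1,y_1,x_2,y_2,\dots)$, is strictly excisable by Example~\ref{ex:epigraph}. No time-independent Hamiltonian excises it.
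\end{example}

\begin{proof}
For such a flow, $Z$ would be the set of points whose trajectories escape by time $1$, so trajectories that start in $Z$ would stay in $Z$. For small positive times, the flow would then map a neighbourhood of the origin in $Z$ into $Z$, preserving $\omega|_Z=(s^2+t^2)\,ds\wedge dt$. The origin is the only zero of this form, so it would be fixed and would never escape.
\end{proof}

\end{document}
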